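# The Wadge hierarchy of arbitrary Q-partitions in second countable spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selivanov described the Wadge classes of Borel $Q$-partitions of quasi-Polish spaces by set operations and asked for an extension beyond the Borel case. We give one. Under AD, every Wadge class of sets has a single set-theoretic description valid in all second countable $T_0$ spaces, and is preserved by continuous open surjections with Baire fibres. If in addition all sets are Ramsey, the description extends to all functions into a countable better quasiorder. Their Wadge degrees are then exactly the Kihara–Montalbán forests over the degrees closed under Borel substitution.

## 1. Introduction

We work in ZF + DC. A *space* is a second countable $T_0$ space, $\mathcal N=\omega^\omega$, and $Q$ is a nonempty quasiorder. Functions into $Q$ (also called $Q$-partitions) are compared pointwise. We write $A\le_W B$ if $A\le B\circ g$ for a continuous map $g$ between their domains. Sets correspond to the antichain $Q=2$.

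Every space $X$ embeds in the Scott domain $P\omega$. The map $\delta(p)=\{n:n+1\in\operatorname{ran}p\}$ is a continuous open surjection $\mathcal N\to P\omega$, and its restriction $\delta_X$ to $\delta^{-1}X$ is an admissible representation of $X$. Following Pequignot [11] and Selivanov [14], the Wadge class of $E:\mathcal N\to Q$ in $X$ is
$$\mathcal W(X,E)=\{A:X\to Q\mid A\circ\delta_X\le_W E\}.$$
Any admissible representation gives the same class. The problem is to describe these classes by set operations inside $X$.

### Known results

* Kihara and Montalbán [8] described the Wadge degrees of **Borel** functions from $\mathcal N$ to a better quasiorder (bqo) by nested labelled forests.
* Selivanov [14, Theorems 3 and 7] defined corresponding set-theoretic levels in all spaces. He proved that they are preserved by continuous open surjections (with Baire fibres; see §8.4), and that they equal the **Borel** Wadge classes of $k$-partitions of quasi-Polish spaces. Kihara and Sasaki [9] obtained a related identification for Borel bqo-valued functions using flowcharts.
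* Carroy, Medini and Müller [3], following Louveau and Van Wesep, treated non-Borel **sets in zero-dimensional Polish spaces**. Under AD they generate all non-selfdual Wadge classes from those closed under Borel preimages.

Selivanov [14, §6] calls the extension of his results beyond Borel partitions, "perhaps even to all $Q$-partitions", a major open question, and notes that the appropriate axioms are unclear. I know of no earlier description of all non-Borel classes outside dimension zero, or for general $Q$.

### The levels

For $\xi<\omega_1$ write $S_\xi(X)=\boldsymbol\Sigma^0_{1+\xi}(X)$. Thus $S_0(X)$ is the topology, and for $\xi>0$ the class $S_\xi(X)$ consists of the countable unions of differences of sets in $\bigcup_{\eta<\xi}S_\eta(X)$.

Identify $2^\omega$ with the power set of $\omega$. A function $D:2^\omega\to Q$ is a $Q$-valued Hausdorff operation: it sends sets $B_0,B_1,\ldots\subseteq X$ to the function $x\mapsto D(\{n:x\in B_n\})$. Call $D$ an **atom** if $D\circ g\le_W D$ for every Borel $g:2^\omega\to2^\omega$. Examples are the constants and the complete $\boldsymbol\Sigma^1_n$ and $\boldsymbol\Pi^1_n$ sets.

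**Terms** are defined inductively.

* Each atom is a term. If $u$ is a term and $\alpha<\omega_1$, then $s_\alpha(u)$ is a term. Terms of these two kinds are called *heads*.
* If $h$ is a head and $(u_i)$ is a nonempty countable family of terms, then $h\to(u_i)$ is a term.

A **forest** is a nonempty countable formal join $\bigsqcup_i u_i$ of terms.

We define classes $\mathcal L^\xi(X,u)$ of functions $X\to Q$. If $Z$ is a subset of the domain of $A$, then "$A\in\mathcal L^\xi(Z,u)$" refers to the restriction $A|Z$.

* **(L1)** $A\in\mathcal L^\xi(X,D)$ iff there are Borel sets $B_n\subseteq X$ with $A(x)\le D(\{n:x\in B_n\})$ for all $x$. Equivalently, $A\le D\circ g$ for a Borel $g:X\to2^\omega$.
* **(L2)** $\mathcal L^\xi(X,s_\alpha(u))=\mathcal L^{\xi+\omega^\alpha}(X,u)$.
* **(L3)** $A\in\mathcal L^\xi(X,h\to(u_i))$ iff there are $U_i\in S_\xi(X)$ such that $A\in\mathcal L^\xi(U_i,u_i)$ for all $i$ and $A\in\mathcal L^\xi(X\setminus\bigcup_iU_i,h)$.

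Put $\mathcal L=\mathcal L^0$. For a forest, $A\in\mathcal L(X,\bigsqcup_i u_i)$ means that $X$ has an open cover $(U_i)$ with $A\in\mathcal L(U_i,u_i)$ for all $i$.

If $Q$ is an antichain and only constant atoms are used, the terms give exactly Selivanov's levels. His $F_q(u_0,\ldots)$ is $q\to(u_i)$, and his $F_\alpha(u_0,\ldots)$ is $s_\alpha(u_0)\to(u_{i+1})$.

Define $\trianglelefteq$ by the recursion of [8] and [14, Definition 2], with atoms in place of the elements of $Q$:

* **(O1)** $D\trianglelefteq D'$ iff $D\le_W D'$.
* **(O2)** $D\trianglelefteq s_\beta(v)$ iff $D\trianglelefteq v$, and $s_\alpha(u)\trianglelefteq D$ iff $u\trianglelefteq D$.
* **(O3)** $s_\alpha(u)\trianglelefteq s_\beta(v)$ means $u\trianglelefteq s_\beta(v)$ if $\alpha<\beta$, means $u\trianglelefteq v$ if $\alpha=\beta$, and means $s_\alpha(u)\trianglelefteq v$ if $\alpha>\beta$.
* **(O4)** Regard a head $h$ as $h\to(\,)$ with an empty list. If $u=h\to(u_i)$ and $v=k\to(v_j)$ are not both heads, then $u\trianglelefteq v$ iff either $u\trianglelefteq v_j$ for some $j$, or $h\trianglelefteq k$ and $u_i\trianglelefteq v$ for all $i$.

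For forests, $\bigsqcup u_i\trianglelefteq\bigsqcup v_j$ means $\forall i\,\exists j\ u_i\trianglelefteq v_j$.

### New results

**Theorem A.** Let $Q$ be any quasiorder and $t$ any term or forest.

1. Let $f:X\to Y$ be a continuous open surjection with $X$ quasi-Polish, let $Z\subseteq Y$, and let $A:Z\to Q$. Then $A\in\mathcal L(Z,t)$ iff $A\circ f\in\mathcal L(f^{-1}Z,t)$.
2. There is $\Omega_t:\mathcal N\to Q$ such that $\mathcal L(X,t)=\mathcal W(X,\Omega_t)$ for every space $X$.

**Theorem B (main theorem).** Let $E:\mathcal N\to Q$, and assume one of the following.

* **(H1)** AD holds and $Q=2$.
* **(H2)** AD holds, all subsets of $[\omega]^\omega$ are Ramsey, and $Q$ is a countable bqo.
* **(H3)** Projective determinacy holds, $Q$ is a countable bqo, and $E$ has projective graph.
* **(H4)** $Q$ is a countable bqo and $E$ is Borel.

Then there is a forest $t$ such that
$$\mathcal W(X,E)=\mathcal L(X,t)\quad\text{for every space }X.$$
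One can take $t$ to be a single term iff the Wadge degree of $E$ is $\sigma$-join-irreducible.

The Ramsey assumption in (H2) follows from $\mathrm{AD}+V=L(\mathbb R)$ [10] and from $\mathrm{AD}_{\mathbb R}$ [12]. Case (H4) recovers the known Borel theory (§8.1).

**Theorem C.** Assume (H1) or (H2). For terms $u,v$ the following are equivalent:

1. $u\trianglelefteq v$;
2. $\mathcal L(X,u)\subseteq\mathcal L(X,v)$ for every space $X$;
3. this inclusion holds for some uncountable Polish space $X$.

Moreover, $t\mapsto\Omega_t$ induces an isomorphism from the quotient poset of forests under $\trianglelefteq$ onto the Wadge degrees of **all** functions $\mathcal N\to Q$.

**Theorem D.** Assume AD and let $Q=2$. Then Theorem A(1) holds for every continuous open surjection between spaces whose fibres are Baire spaces.

Section 8 shows that no atom can be omitted. It also shows that the extension suggested in [14, §6], allowing larger ordinals in the terms, cannot describe all Wadge classes.

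**Sources of the methods.** Using Borel-closed classes as generators is the idea of Louveau and [3]. The plan of §5 follows Duparc [4] and [8], with changes of topology replacing Turing jumps. Section 3 uses the category method of Saint Raymond [13], de Brecht [2] and Selivanov [14]. Lemma 11 is a version of the Martin–Monk argument with generic parameters.

## 2. Complete functions

A map is *$\xi$-measurable* if preimages of open sets are in $S_\xi$. Preimages of $S_\eta$ sets are then in $S_{\xi+\eta}$. Write $A\le_\xi B$ if $A\le B\circ g$ for a $\xi$-measurable $g$. This relation is preserved by composing with $\le_W$ on either side.

For $Z\subseteq X$, the sets in $S_\xi(Z)$ are the traces of those in $S_\xi(X)$. In particular, Borel maps $Z\to2^\omega$ extend to $X$. Since zero-dimensional spaces embed in $2^\omega$, an atom $D$ satisfies $D\circ g\le_W D$ for every Borel map $g$ from a zero-dimensional space to $2^\omega$.

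**Lemma 1.**

(a) If $A\in\mathcal L^\eta(X,u)$ and $B:Y\to Q$ satisfies $B\le_\xi A$, then $B\in\mathcal L^{\xi+\eta}(Y,u)$. In particular, levels are closed under restriction and under $\le_W$.

(b) Suppose countably many sets $X_n\in S_\xi(X)$ cover $X$, and $A\in\mathcal L^\xi(X_n,u)$ for all $n$. Then $A\in\mathcal L^\xi(X,u)$. If $u$ is a head, it suffices that $X_n\in S_{\xi+1}(X)$.

*Proof.* For (a), induct on $u$ and pull back the witnessing sets.

For (b), induct on $u$ for all $\xi$ and $X$. For an atom, make the cover disjoint and combine the Borel maps. For $s_\alpha(v)$, use the induction hypothesis and $S_{\xi+1}\subseteq S_{\xi+\omega^\alpha}$.

For $u=h\to(u_i)$, let $(U_i^n)_i$ be witnesses on $X_n$, and put $U_i=\bigcup_nU_i^n\in S_\xi(X)$. By induction $A\in\mathcal L^\xi(U_i,u_i)$. The set $R=X\setminus\bigcup_iU_i$ is covered by the sets $R\cap X_n\subseteq X_n\setminus\bigcup_iU_i^n$. By (a) and induction, $A\in\mathcal L^\xi(R,h)$. ∎

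We use two standard facts [7, 22.3 and 22.16]. There is a set $O^\xi\in S_\xi(\mathcal N^2)$ universal for $S_\xi(\mathcal N)$. Also, if $X$ is zero-dimensional, or if $X$ is metrizable and $\xi>0$, then *$\sigma$-reduction* holds: any sequence in $S_\xi(X)$ can be shrunk to a disjoint sequence in $S_\xi(X)$ with the same union.

**Lemma 2.** For each $\xi$ and each term $u$ there is $\Omega^\xi_u\in\mathcal L^\xi(\mathcal N^2,u)$ with the following properties.

(a) For every $Z\subseteq\mathcal N$ and $A\in\mathcal L^\xi(Z,u)$ there is $p$ such that $A(x)\le\Omega_u^\xi(p,x)$ for all $x\in Z$.

(b) On each piece of some countable Borel partition, $\Omega_u^\xi$ has the form $D\circ g$, with $g$ Borel and $D$ an atom occurring in $u$.

*Proof.* Read $p\in\mathcal N$ as a sequence $(p_n)$ in $\mathcal N$. For an atom put
$$\Omega_D^\xi(p,x)=D(\{n:(p_n,x)\in O^0\}).$$
Property (a) holds because any $A\in\mathcal L^\xi(Z,D)$ satisfies $A\le D\circ g$ for a continuous $g$.

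For $u=s_\alpha(v)$ use $\Omega_v^{\xi+\omega^\alpha}$.

For $u=h\to(u_i)$, apply $\sigma$-reduction to the sets $\{(p,x):(p_{2i+1},x)\in O^\xi\}$, obtaining disjoint sets $V_i$. Let $\Omega_u^\xi(p,x)$ be $\Omega_{u_i}^\xi(p_{2i+2},x)$ on $V_i$, and $\Omega_h^\xi(p_0,x)$ outside $\bigcup_iV_i$. Given $A$ with witnesses $U_i$, let $p_{2i+1}$ code a set with trace $U_i$ on $Z$, and choose the other coordinates by induction. ∎

Put $\Omega_u=\Omega_u^0$, identifying $\mathcal N^2$ with $\mathcal N$. For a forest $t=\bigsqcup u_i$, let $\Omega_t$ be the topological sum $\bigoplus_i\Omega_{u_i}$. Lemmas 1 and 2, with $\sigma$-reduction in the case of forests, give
$$\mathcal L(Z,t)=\{A:Z\to Q\mid A\le_W\Omega_t\}\quad\text{for every zero-dimensional space }Z.\tag{1}$$

Now let $X$ be zero-dimensional Polish. A *$\xi$-refinement* is a zero-dimensional Polish topology $\tau$ with $S_0(X)\subseteq\tau\subseteq S_\xi(X)$. Write $X_\tau$ and $A_\tau$ for $X$ and $A$ with this topology. By Kuratowski's theorem [7, 22.18 and 22.20], every countable subfamily of $S_\xi(X)$ is contained in a $\xi$-refinement.

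By induction on $\eta$, each set in $S_{\xi+\eta}(X)$ belongs to $S_\eta(X_\tau)$ as soon as $\tau$ contains a suitable countable subfamily of $S_\xi(X)$. Hence:

**(R)** Given countably many $B_n\in S_{\xi+\eta_n}(X)$, every $\xi$-refinement extends to a $\xi$-refinement $\tau$ with $B_n\in S_{\eta_n}(X_\tau)$ for all $n$. In particular, a $(\xi+\eta)$-measurable map can be made $\eta$-measurable in this way.

**Lemma 3.** For zero-dimensional Polish $X$, we have $A\in\mathcal L^\xi(X,u)$ iff $A\le_\xi\Omega_u$.

*Proof.* The backward implication is Lemma 1(a). For the forward one, unfold (L1)–(L3). A witness for $A\in\mathcal L^\xi(X,u)$ consists of countably many traces of Borel subsets of $X$. It uses an $S_{\xi+\eta}$ set wherever the definition of $\mathcal L(\cdot,u)$ requires an $S_\eta$ set. By (R), $A_\tau\in\mathcal L(X_\tau,u)$ for some $\xi$-refinement $\tau$. Then $A\le_\xi A_\tau\le_W\Omega_u$ by (1). ∎

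## 3. Open maps: proof of Theorem A

Let $f:X\to Y$ be a continuous open surjection whose fibres $X_y$ are Baire spaces. Put
$$f^*B=\{y:B\cap X_y\text{ is nonmeagre in }X_y\}.$$
This operation commutes with countable unions, and $f^*X=Y$.

**Lemma 4** (Saint Raymond, de Brecht). If $B\in S_\xi(X)$, then $f^*B\in S_\xi(Y)$.

*Proof.* For open $U$ we have $f^*U=f(U)$. For Borel $U,V$, the Baire property in each fibre gives
$$f^*(U\setminus V)=\bigcup_W\big(f^*(W\cap U)\setminus f^*(W\cap V)\big),$$
where $W$ ranges over a countable base of $X$. Now induct on $\xi$. ∎

**Proposition 5.** Suppose $f$ satisfies the following condition.

**(At)** If $D$ is an atom, $B\subseteq X$ is Borel, $Z\subseteq f^*B$, $A:Z\to Q$, and $A\circ f\in\mathcal L(B\cap f^{-1}Z,D)$, then $A\in\mathcal L(Z,D)$.

Then for all $Z\subseteq Y$, $A:Z\to Q$ and $t$, we have $A\in\mathcal L(Z,t)$ iff $A\circ f\in\mathcal L(f^{-1}Z,t)$.

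*Proof.* The forward implication follows from Lemma 1(a). For the converse we prove the following by induction on $u$.

*Claim.* Suppose $B\in S_\xi(X)$, or $u$ is a head and $B\in S_{\xi+1}(X)$. If $Z\subseteq f^*B$ and $A\circ f\in\mathcal L^\xi(B\cap f^{-1}Z,u)$, then $A\in\mathcal L^\xi(Z,u)$.

For atoms this is (At). For $s_\alpha(v)$ it is the induction hypothesis for $v$ at $\xi+\omega^\alpha$.

Let $u=h\to(u_i)$. Extend the witnesses to sets $U_i\in S_\xi(X)$ with $U_i\subseteq B$. By Lemma 4, $V_i=Z\cap f^*U_i$ belongs to $S_\xi(Z)$. The induction hypothesis for $U_i$ and $V_i$ gives $A\in\mathcal L^\xi(V_i,u_i)$.

The set $R=B\setminus\bigcup_iU_i$ belongs to $S_{\xi+1}(X)$, and $Z\setminus\bigcup_iV_i\subseteq f^*R$. The induction hypothesis for the head $h$ gives $A\in\mathcal L^\xi(Z\setminus\bigcup_iV_i,h)$. This proves the claim.

For a term, apply the claim with $B=X$. For a forest, extend the witnessing cover of $f^{-1}Z$ to open sets $U_i\subseteq X$. Apply the claim to each $U_i$ and $Z\cap f(U_i)$. The latter sets form an open cover of $Z$. ∎

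*Proof of Theorem A.* Suppose $X$ is quasi-Polish. By [2], its continuous open image $Y$ and the fibres $X_y$ are quasi-Polish, and quasi-Polish spaces are Baire and standard Borel.

Let $I_y$ be the $\sigma$-ideal of subsets of $X$ whose intersection with $X_y$ is meagre in $X_y$. For Borel $C\subseteq\mathcal N\times Y\times X$, the set $\{(w,y):C_{w,y}\notin I_y\}$ is Borel. Indeed, apply Lemma 4 to $\mathrm{id}_{\mathcal N}\times f$ and $\{(w,x):(w,f(x),x)\in C\}$. So $y\mapsto I_y$ is Borel on Borel.

The large-section uniformization theorem [7, 18.6] says that, for such a family of ideals, a Borel relation whose nonempty sections lie outside the corresponding ideals has a Borel uniformization. Thus for Borel $B\subseteq X$ there is a Borel map $e:f^*B\to B$ with $f\circ e=\mathrm{id}$.

If $A\circ f\le D\circ g$ on $B\cap f^{-1}Z$, then $A\le D\circ g\circ e$ on $Z$. This proves (At), and hence part 1. For part 2, apply part 1 to $\delta$ and the subspace $X\subseteq P\omega$, and use (1). ∎

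## 4. Irreducibility and tameness

Let $A$ be a function on a nonempty zero-dimensional Polish space. Its *core* is the closed set
$$F(A)=\{x:A\le_W A|V\text{ for every neighbourhood }V\text{ of }x\}.$$
Call $A$ *irreducible* if $F(A)\ne\emptyset$, and *initializable* if $F(A)$ is the whole domain.

If $A\equiv_W B$, any reduction of $A$ to $B$ maps $F(A)$ into $F(B)$. So irreducibility depends only on the degree. If $A$ is irreducible and $A\le_W\bigoplus_iB_i$, continuity at a point of the core gives $A\le_W B_i$ for some $i$. If $F(A)=\emptyset$, a clopen partition expresses $A$ as a sum of strictly smaller functions. Thus irreducibility is the same as $\sigma$-join-irreducibility.

Write $u\preceq v$ for $\Omega_u\le_W\Omega_v$. By Theorem A and (1), this is equivalent to $\mathcal L(X,u)\subseteq\mathcal L(X,v)$ for all spaces $X$. Note that $\Omega_D\equiv_W D$ for atoms.

**Lemma 6.** Every $\Omega_u$ is irreducible, and $\preceq$ satisfies (O4).

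*Proof.* Let $u=h\to(u_i)$ and $v=k\to(v_j)$, allowing empty lists. Clearly $v_j\preceq v$.

Suppose $h\preceq k$ and $u_i\preceq v$ for all $i$. Let $A\in\mathcal L(X,u)$ have witnesses $U_i$, and put $U=\bigcup_iU_i$. By Lemma 1(b), $A\in\mathcal L(U,v)$, say with witnesses $V_j\subseteq U$. On both $X\setminus U$ and $U\setminus\bigcup_jV_j$, the function $A$ belongs to the level of $k$. By the head case of Lemma 1(b), it does so on their union. Hence the $V_j$ witness $A\in\mathcal L(X,v)$. This proves sufficiency in (O4).

Next let $X=(\omega\cup\{*\})^\omega$. The complement of its closed subset $\mathcal N$ is the disjoint union of the cylinders $[s{}^\frown *]$, for $s\in\omega^{<\omega}$. Let $A$ be $\Omega_h$ on $\mathcal N$ and a copy of $\Omega_u$ on each of these cylinders.

Then $A\in\mathcal L(X,h\to(u))$, and $h\to(u)\preceq u$ by the first part. So $A\equiv_W\Omega_u$. Every neighbourhood of a point of $\mathcal N$ contains one of the cylinders, so $\mathcal N\subseteq F(A)$. Thus $\Omega_u$ is irreducible.

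Finally suppose $u\preceq v$, and let $(V_j)$ witness $A\in\mathcal L(X,v)$. If some $V_j$ meets $\mathcal N$, then $u\preceq v_j$. Otherwise $\Omega_h=A|\mathcal N$ belongs to the level of $k$. Then $h\preceq k$, and $u_i\preceq u\preceq v$ for all $i$. ∎

For $E:\mathcal N\to Q$, let $\mathcal B(E)$ consist of all functions $E\circ g$, where $g$ is a Borel map on a nonempty zero-dimensional Polish space. This class is closed under Borel substitution and under definition by countably many Borel cases.

For $M\in[\omega]^\omega$ put $M^-=M\setminus\{\min M\}$. A map $c:[\omega]^\omega\to Q$ is *bad* if $c(M)\not\le c(M^-)$ for all $M$. By definition, $Q$ is a bqo if no bad map is continuous for the discrete topology on $Q$.

Call $E$ **tame** if:

* **(T1)** For all $A,B\in\mathcal B(E)$ with domain $\mathcal N$, the following game is determined. Players I and II alternately play the digits of $x$ and $y$, and II wins iff $A(x)\le B(y)$.
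* **(T2)** $\mathcal B(E)$ contains no bad map.

**Lemma 7.** Each of (H1)–(H4) implies that $E$ is tame.

*Proof.* (T1) follows from AD, projective determinacy or Borel determinacy, as appropriate.

Under (H1), a bad map satisfies $c(M)\equiv c(M\setminus n)+|M\cap n|\pmod 2$ for all $n$. So adding or deleting any one element changes its value. Such a map cannot have the Baire property, contrary to AD.

In the other cases let $c\in\mathcal B(E)$ have domain $[\omega]^\omega$, and enumerate $Q=\{q_n:n<\omega\}$. All continuous preimages in $[\omega]^\omega$ of the sets $c^{-1}(q_n)$ are Ramsey. This holds by assumption under (H2), by Harrington–Kechris [6] under (H3), and by the Galvin–Prikry theorem under (H4).

Choose decreasing infinite sets $M_n$ with strictly increasing minima $m_n$ as follows. For each $s\subseteq\{m_0,\ldots,m_{n-1}\}$, the truth of $c(s\cup N)=q_n$ is to be independent of $N\in[M_n]^\omega$. Then $c$ is continuous on $[\{m_n:n<\omega\}]^\omega$, so it is not bad. ∎

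From now until the end of §6, fix a tame $E$. Every nonempty zero-dimensional Polish space is a retract of $\mathcal N$ [7, 2.8 and 7.8]. So a winning strategy for I in (T1) gives:

**(D)** If $A,B\in\mathcal B(E)$ and $A\not\le_W B$, there is a continuous $\theta:\operatorname{dom}B\to\operatorname{dom}A$ such that $A(\theta y)\not\le B(y)$ for all $y$. If both domains are $\mathcal N$, then $\theta$ can be taken to have Lipschitz constant $1/2$.

The next lemma is essentially known. Part (a) uses the argument of van Engelen, Miller and Steel [5]. Part (b) is the Steel–Van Wesep theorem in the form due to Block [1].

**Lemma 8.**

(a) $<_W$ is well-founded on $\mathcal B(E)$.

(b) If $A\in\mathcal B(E)$ is irreducible and $\theta$ is a continuous self-map of its domain, then $A(\theta x)\le A(x)$ for some $x$.

*Proof.* (a) Suppose $A_0>_WA_1>_W\cdots$. We may assume that all domains are $\mathcal N$. For $m<n$, take a contraction $\theta_{mn}$ from (D) for $A_m\not\le_W A_n$. For $M=\{m_0<m_1<\cdots\}$ put
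$$x_M=\lim_k\theta_{m_0m_1}\cdots\theta_{m_km_{k+1}}(0^\omega).$$
This depends continuously on $M$, and $x_M=\theta_{m_0m_1}(x_{M^-})$. So $M\mapsto A_{m_0}(x_M)$ is a bad map in $\mathcal B(E)$, contradicting (T2).

(b) Suppose not. Fix $x^*\in F(A)$ and a complete metric on the domain $X$. Recursively choose a neighbourhood $V_n$ of $x^*$ and a reduction $r_n$ of $A$ to $A|V_n$, and put $g_n=r_n\theta$. Take $V_n$ so small that
$$\operatorname{diam}g_{i_0}\cdots g_{i_{k-1}}(V_n)\le2^{-n}\quad\text{whenever }k\ge0\text{ and }i_0<\cdots<i_{k-1}<n.$$
Since $A(\theta x)\le A(g_nx)$, we have $A(g_nx)\not\le A(x)$ for all $x$.

The sets $g_{m_0}\cdots g_{m_k}(X)$ decrease and have diameter at most $2^{-m_k}$. So $x_M=\lim_kg_{m_0}\cdots g_{m_k}(x^*)$ exists, is continuous in $M$, and satisfies $x_M=g_{m_0}(x_{M^-})$. Then $M\mapsto A(x_M)$ is bad, again contradicting (T2). ∎

## 5. Every Wadge class is a level: proof of Theorem B

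Let $A\in\mathcal B(E)$ have domain $X$. Choose a $\xi$-refinement $\tau$ for which $A_\tau$ is Wadge minimal, and write $A^{-\xi}=A_\tau$. Then $A^{-\xi}\le_W A$.

Every finer $\xi$-refinement $\tau'$ satisfies $A_{\tau'}\le_W A_\tau$, hence $A_{\tau'}\equiv_W A_\tau$. By (R) it follows that, for every $Q$-valued function $C$ on a space,
$$A\le_\xi C\iff A^{-\xi}\le_W C.\tag{2}$$

**Lemma 9.** Suppose $A^{-\xi}$ is irreducible. For every $C$ on a zero-dimensional Polish space,
$$C\le_\xi A^{-\xi}\iff C\le_W A.$$

*Proof.* The backward implication follows from $A\le_\xi A^{-\xi}$.

For the forward one we may assume $C=A_\tau\circ g$, where $g$ is $\xi$-measurable into $X_\tau$. Then $C\in\mathcal B(E)$. If $C\not\le_W A$, then (D) gives a continuous map $\theta$ on $X$ such that $A(g\theta x)\not\le A(x)$ for all $x$.

Choose a $\xi$-refinement $\tau'\supseteq\tau$ making $g\theta:X_{\tau'}\to X_\tau$ continuous. Let $r$ reduce $A_\tau$ to $A_{\tau'}$. Then $rg\theta$ is a continuous self-map of $X_{\tau'}$, and $A(rg\theta x)\not\le A(x)$ for all $x$. Since $A_{\tau'}$ is irreducible, this contradicts Lemma 8(b). ∎

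**Lemma 10.** Let $A\in\mathcal B(E)$ be initializable. Then either $A$ is Wadge equivalent to an atom in $\mathcal B(E)$, or for some $\alpha<\omega_1$ the function $A^{-\omega^\alpha}$ is irreducible and strictly below $A$.

*Proof.* Suppose first that $A^{-\xi}\equiv_W A$ for all $\xi$. Every Borel map is $\xi$-measurable for some $\xi$. So Lemma 9 gives $A\circ g\le_W A$ for all Borel $g$ on zero-dimensional Polish spaces. Embed $X$ in $2^\omega$ and take a Borel retraction $\rho:2^\omega\to X$. Then $A\circ\rho$ is an atom equivalent to $A$.

Otherwise let $\xi>0$ be least with $A^{-\xi}<_WA$. By (2),
$$\eta<\xi\ \text{ and }\ A\le_\eta C\quad\Longrightarrow\quad A\le_W C.\tag{3}$$
If $\xi=\eta+\zeta$ with $\eta,\zeta<\xi$, then (R) gives an $\eta$-refinement $\tau'$ with $A\le_\eta A_{\tau'}\le_\zeta A^{-\xi}$. Applying (3) twice yields $A\le_W A^{-\xi}$, a contradiction. So $\xi=\omega^\alpha$ for some $\alpha$.

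Write $A^{-\xi}=A_\tau$. It suffices to find $x\in X$ such that
$$A\le_W A|V\quad\text{for every }\tau\text{-neighbourhood }V\text{ of }x,\tag{4}$$
where $V$ carries the original topology. Indeed, (4) gives $A\le_\xi A_\tau|V$, hence $A_\tau\le_W A_\tau|V$ by (2). So $x\in F(A_\tau)$.

*Case $\xi=1$.* The identity $X\to X_\tau$ is of Baire class one, so it has a point of continuity $x$ [7, 24.14]. Every $\tau$-neighbourhood of $x$ is then a neighbourhood in $X$. Since $A$ is initializable, (4) follows.

*Case $\xi$ a limit ordinal.* Choose sets $P_n\in\bigcup_{\eta<\xi}S_\eta(X)$ such that each $\tau$-open set is a union of some of them. Choose $\eta_n<\xi$ and increasing $\eta_n$-refinements $\tau_n$ with $P_n\in\tau_n$. Let $d_n$ be a complete metric for $\tau_n$.

We construct sets $X=V_{-1}\supseteq V_0\supseteq V_1\supseteq\cdots$ such that:

* $V_n$ is $\tau_n$-clopen;
* $V_n$ has $d_m$-diameter at most $2^{-n}$ for all $m\le n$;
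* $A\le_W A|V_n$.

Given $V_{n-1}$, we have $A\le_{\eta_n}A_{\tau_n}|V_{n-1}$. By (3) there is a continuous reduction $\varphi$ of $A$ to $A_{\tau_n}|V_{n-1}$. Choose a sufficiently small $\tau_n$-clopen $V_n\subseteq V_{n-1}$ meeting the range of $\varphi$. Since $A$ is initializable,
$$A\le_W A|\varphi^{-1}V_n\le_W A|V_n.$$

Pick $x_n\in V_n$. This sequence converges in every $\tau_m$. All these topologies refine the original Hausdorff topology, so the limits are the same point $x$. Since $V_m$ is $\tau_m$-closed, $x\in\bigcap_mV_m$.

If $V$ is a $\tau$-neighbourhood of $x$, then $x\in P_m\subseteq V$ for some $m$. As $P_m$ is $\tau_m$-open, $V_n\subseteq P_m$ for large $n$. This proves (4). ∎

*Proof of Theorem B.* First note that, for $A\in\mathcal B(E)$, every point $x$ has arbitrarily small clopen neighbourhoods $V$ with $A|V$ irreducible. Indeed, choose $V$ inside a given neighbourhood with $A|V$ Wadge minimal. Then $x\in F(A|V)$.

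We show by induction on $<_W$ that every irreducible $A\in\mathcal B(E)$ is equivalent to $\Omega_u$ for a term $u$ with atoms in $\mathcal B(E)$.

*The head.* Among the clopen sets $V$ meeting $F(A)$, choose one with $A|(F(A)\cap V)$ Wadge minimal. We have $A|V\equiv_W A$ and $F(A|V)=F(A)\cap V$. Replace $A$ by $A|V$, and write $X$ for its domain and $F$ for its core. By minimality, $H=A|F$ is initializable.

We claim that $H\equiv_W\Omega_h$ for a head $h$. This is clear if $H$ is equivalent to an atom. Otherwise Lemma 10 gives an irreducible $H^{-\omega^\alpha}<_WH\le_W A$. By induction $H^{-\omega^\alpha}\equiv_W\Omega_v$ for some $v$. For $C$ on a zero-dimensional Polish space, (1) and Lemmas 3 and 9 give
$$C\le_W\Omega_{s_\alpha(v)}\iff C\le_{\omega^\alpha}\Omega_v\iff C\le_W H.$$
So take $h=s_\alpha(v)$.

*The rest of the term.* If $F=X$ we are done. Otherwise write $X\setminus F$ as a countable union of clopen sets $U_i$ with $A|U_i$ irreducible and strictly below $A$. By induction $A|U_i\equiv_W\Omega_{u_i}$. Put $u=h\to(u_i)$. Then $A\in\mathcal L(X,u)$, so $A\le_W\Omega_u$.

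*The reverse reduction.* By (L3) and (1), there are a closed $R\subseteq\mathcal N$, a reduction $\varphi:R\to F$ of $\Omega_u|R$ to $H$, and a partition of $\mathcal N\setminus R$ into cylinders $N_j$ with $\Omega_u|N_j\le_W A$. If $R=\emptyset$, combine these reductions.

Otherwise let $d$ be the usual ultrametric on $\mathcal N$, and fix a compatible metric on $X$. For each $j$ there are $y_j\in R$ and $\varepsilon_j>0$ such that
$$d(z,y_j)=d(z,R)=\varepsilon_j\quad\text{for all }z\in N_j.$$
Since $\varphi(y_j)\in F(A)$, there is a reduction $\varphi_j$ of $\Omega_u|N_j$ to $A$ whose range lies within $\varepsilon_j$ of $\varphi(y_j)$.

For $y\in R$ and $z\in N_j$, both $\varepsilon_j$ and $d(y,y_j)$ are at most $d(y,z)$. Hence $\varphi\cup\bigcup_j\varphi_j$ is continuous at the points of $R$, and it is clearly continuous elsewhere. Thus $\Omega_u\le_W A$, which completes the induction.

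Finally, cover $\mathcal N$ by countably many clopen sets on which $E$ is irreducible. The corresponding terms form a forest $t$ with $E\equiv_W\Omega_t$. Theorem A(2) gives $\mathcal W(X,E)=\mathcal L(X,t)$ for all $X$. The assertion about single terms follows from the induction and Lemma 6. ∎

## 6. The order of the levels: proof of Theorem C

We prove the equivalences for all terms whose atoms lie in $\mathcal B(E)$, with $E$ tame. Under (H1) or (H2) this covers any two terms: take for $E$ a sum of their atoms. By Lemma 2(b), the complete functions of such terms lie in $\mathcal B(E)$.

We first show that, for every $\xi$,
$$u\preceq v\iff\mathcal L^\xi(\mathcal N,u)\subseteq\mathcal L^\xi(\mathcal N,v).\tag{5}$$
The forward implication is Lemma 3. Suppose the inclusion holds but $u\not\preceq v$. By (D), choose a continuous $\theta$ with $\Omega_u(\theta y)\not\le\Omega_v(y)$ for all $y$. By Lemma 3, $\Omega_v^\xi\le\Omega_v\circ g$ for a $\xi$-measurable $g:\mathcal N^2\to\mathcal N$.

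The function $x\mapsto\Omega_u(\theta g(x,x))$ belongs to $\mathcal L^\xi(\mathcal N,u)$, hence to $\mathcal L^\xi(\mathcal N,v)$. So it is bounded above by $\Omega_v^\xi(p,\cdot)$ for some $p$. At $x=p$ we get
$$\Omega_u(\theta g(p,p))\le\Omega_v^\xi(p,p)\le\Omega_v(g(p,p)),$$
a contradiction. This proves (5).

The relation $\preceq$ satisfies (O1). It satisfies (O2) and (O3) by (5) and the identities
$$\mathcal L^\xi(\mathcal N,D)=\mathcal L(\mathcal N,D),\qquad \mathcal L^{\omega^\alpha}(\mathcal N,s_\beta(v))=\mathcal L(\mathcal N,s_\beta(v))\quad(\alpha<\beta).$$
It satisfies (O4) by Lemma 6. By induction on pairs of terms, $\preceq$ equals $\trianglelefteq$. Thus conditions 1 and 2 are equivalent.

By irreducibility, $\bigoplus_i\Omega_{u_i}\le_W\bigoplus_j\Omega_{v_j}$ iff $\forall i\,\exists j\ u_i\preceq v_j$. Together with Theorem B, this gives the isomorphism.

Condition 2 clearly implies condition 3. For the converse, let $X$ be Polish with metric $d$. We claim that for each zero-dimensional $Z\subseteq X$ and $A\in\mathcal L^\xi(Z,u)$ there is $A'\in\mathcal L^\xi(X,u)$ with $A\le A'|Z$.

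Induct on $u$. Atoms and terms $s_\alpha(v)$ are immediate. For $h\to(u_i)$ with witnesses $U_i$, it suffices to find disjoint $V_i\in S_\xi(X)$ whose traces on $Z$ shrink the $U_i$ and have the same union. The functions supplied by induction can then be combined along the $V_i$.

For $\xi>0$, extend the $U_i$ and use $\sigma$-reduction in $X$. For $\xi=0$, first make the $U_i$ disjoint in $Z$, and then put
$$V_i=\{x:d(x,U_i)<d(x,Z\setminus U_i)\},\qquad\text{where }d(x,\emptyset)=\infty.$$
This proves the claim.

An uncountable Polish space $X$ contains a copy $Z$ of $\mathcal N$. Apply the claim to $\Omega_u$ on $Z$. If $\mathcal L(X,u)\subseteq\mathcal L(X,v)$, restricting to $Z$ gives $u\preceq v$. ∎

## 7. Arbitrary Baire fibres: proof of Theorem D

Assume AD and $Q=2$. The uniformization theorem used in §3 does not apply to arbitrary spaces. We replace it by a closure property of atoms. Write $\forall^*z$ for "for comeagre many $z$".

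**Lemma 11.** Let $D$ be an atom and let $\psi:2^\omega\times2^\omega\to2^\omega$ be Borel. For $i<2$ put
$$P_i=\{w:\forall^*z\ D(\psi(w,z))=i\}.$$
There is a continuous $\varphi:2^\omega\to2^\omega$ such that $D(\varphi(w))=i$ whenever $w\in P_i$.

*Proof.* Let I play $w\in2^\omega$ and II play $x\in2^\omega$, with I winning iff $w\in P_{1-D(x)}$. A winning strategy for II gives $\varphi$.

Suppose instead that I wins. Then there is a continuous $\sigma$ such that
$$\forall x\ \forall^*z\quad D(\psi(\sigma x,z))=1-D(x).$$
Let $K=2\times2^\omega$. Consider the Borel map $K\times2^\omega\to2^\omega$ sending $((0,z),x)$ to $x$ and $((1,z),x)$ to $\psi(\sigma x,z)$. Since $D$ is an atom, we may replace it by a continuous map $\theta$ with the same $D$-values. Thus, with addition modulo 2,
$$\forall x\ \forall\epsilon\ \forall^*z\quad D(\theta((\epsilon,z),x))=D(x)+\epsilon.\tag{6}$$

By Lemma 6 there is $x^*\in F(D)$. Recursively choose neighbourhoods $V_n$ of $x^*$ and reductions $r_n$ of $D$ to $D|V_n$, and put $g_n^a(x)=r_n(\theta(a,x))$ for $a\in K$. By compactness and uniform continuity we can arrange that
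$$\operatorname{diam}g_m^{a_m}\cdots g_{n-1}^{a_{n-1}}(V_n)\le2^{-n}$$
for all $m\le n$ and all $a_m,\ldots,a_{n-1}\in K$.

For $\bar a=(a_n)\in K^\omega$, with $a_n=(\epsilon_n,z_n)$, put
$$x_m(\bar a)=\lim_ng_m^{a_m}\cdots g_n^{a_n}(x^*).$$
Then $x_m$ depends only on $a_m,a_{m+1},\ldots$, and $x_m=g_m^{a_m}(x_{m+1})$.

Fix all coordinates other than $a_m$. This fixes $x_{m+1}$. By (6), $D(x_m)=D(x_{m+1})+\epsilon_m$ for comeagre many $a_m$. All sets have the Baire property, so the Kuratowski–Ulam theorem shows that comeagre many $\bar a$ satisfy
$$D(x_0)=\epsilon_0+\cdots+\epsilon_m+D(x_{m+1})\quad\text{for all }m.\tag{7}$$

Again by the Baire property, $D(x_0)$ is constant on a comeagre subset of some nonempty basic open set $O\subseteq K^\omega$. Choose a coordinate $m$ that $O$ does not restrict. Flipping $\epsilon_m$ is a homeomorphism of $O$ that leaves $x_{m+1}$ unchanged. By (7), it changes $D(x_0)$ on a comeagre subset of $O$. This is a contradiction. ∎

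Under AD every subset of every space has the Baire property. Indeed, deleting the boundaries of the basic open sets leaves a comeagre zero-dimensional subspace, and this embeds densely in a closed subset of $2^\omega$.

*Proof of Theorem D.* We verify (At). Regard $X$ as a subspace of $P\omega$. Suppose $Z\subseteq f^*B$ and $A\circ f=D\circ g$ on $B\cap f^{-1}Z$. Extend $g$ to a Borel map $P\omega\to2^\omega$.

The Borel sets $f(W)\setminus f^*(W\setminus B)$, for basic open $W\subseteq X$, cover $Z$. The level of an atom is closed under gluing along countable Borel covers, by Lemma 1(b). So we may assume that one $W$ works for all $y\in Z$.

For $y\in Z$, the set $G_y=W\cap X_y$ is a nonempty Baire space in which $B\cap G_y$ is comeagre. Let $K_y$ be its closure in $P\omega$. As a dense Baire subspace, $G_y$ is nonmeagre in every nonempty open subset of $K_y$. It has the Baire property, so it is comeagre in $K_y$. Hence so is $B\cap G_y$.

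Put
$$T_y=\{s\in\omega^{<\omega}:\delta([s])\cap G_y\ne\emptyset\}.$$
This is a nonempty pruned tree with $[T_y]=\delta^{-1}K_y$. The map $y\mapsto T_y$ is Borel, because $s\in T_y$ iff $y\in f(W\cap\delta([s]))$.

For a nonempty pruned tree $T$, define $\pi_T:\mathcal N\to[T]$ digit by digit. Copy the next input digit if this keeps the output in $T$, and otherwise use the least digit that does. The map $\pi_T$ is a continuous open surjection, and $(T,z)\mapsto\pi_T(z)$ is Borel.

Thus $\delta\pi_{T_y}$ is a continuous open surjection onto $K_y$, so it pulls comeagre sets back to comeagre sets. With $\psi(T,z)=g(\delta(\pi_Tz))$ we obtain
$$\forall y\in Z\ \forall^*z\quad D(\psi(T_y,z))=A(y).$$
Code trees by points of $2^\omega$, view $\mathcal N$ as a dense $G_\delta$ subset of $2^\omega$, and extend $\psi$ to a Borel map. Lemma 11 gives $A(y)=D(\varphi(T_y))$ for all $y\in Z$. So $A\in\mathcal L(Z,D)$, and Proposition 5 applies. ∎

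## 8. Sharpness

### 8.1. No atom can be omitted

In the setting of §6, the recursion for $\trianglelefteq$ shows that an atom $D$ lies below a term or forest $t$ iff it lies below an atom occurring in $t$. So if $\Omega_t\equiv_W D$, then $t$ contains an atom equivalent to $D$. Up to Wadge equivalence, the atoms are therefore the unique minimal set of generators for Theorem B.

Let $Q$ be a countable bqo. A Borel atom with range $\{q_i\}$ belongs to the level of $s_\alpha(q_0\to(q_i))$ for large $\alpha$. It is therefore equivalent to one of the constants $q_i$. So in the Borel case our terms reduce to those of [8] and [14].

### 8.2. Longer bases do not suffice

Selivanov [14, §6] suggests keeping constants as the only generators and allowing larger ordinals. To formalize this, let $(\Gamma_\xi)$ be any ordinal-indexed sequence of pointclasses in $\mathcal N$ such that:

* each $\Gamma_\xi$ contains $\emptyset$ and $\mathcal N$, and is closed under continuous preimages, countable unions and finite intersections;
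* $\Gamma_\xi\cup\check\Gamma_\xi\subseteq\Gamma_\eta$ for $\xi<\eta$, where the check denotes the class of complements.

Define levels $\mathcal M^\xi(Z,u)$ for $Z\subseteq\mathcal N$ by (L1)–(L3), using only the constant atoms $0,1$, arbitrary ordinals $\alpha$, and traces of $\Gamma_\xi$ in place of $S_\xi(Z)$.

**Proposition 12 (AD).** Some non-selfdual Wadge class is not of the form $\mathcal M^0(\mathcal N,u)$, for any such sequence and any term $u$.

*Proof.* Let $\Delta$ be the $\sigma$-algebra generated by the analytic sets. Let $A$ be Wadge minimal outside $\Delta$, and let $\Gamma$ be its Wadge class. Since $\Delta$ is closed under countable sums, $A$ is irreducible. By Lemma 8(b) it is non-selfdual. Minimality and (D) give $\Gamma\cap\check\Gamma=\Delta$.

We first show that $\Gamma$ and $\check\Gamma$ are not both closed under finite intersections, by an argument in the style of Steel [15]. Let $C$ be the coanalytic set of codes $c$ for Borel sets $B_c\subseteq2^\omega$. Let $G\subseteq\mathcal N^2$ be universal analytic, and put $e(p,x)=\{n:(p_n,x)\in G\}$. Partition $C\times\mathcal N^2$ into
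$$P_1=\{(c,p,x):c\in C,\ e(p,x)\in B_c\}$$
and its relative complement $P_0$. Every set in $\Delta$ is a section of $P_1$, so $P_1\notin\Delta$ by diagonalization.

If $y\mapsto(c(y),p(y),x(y))$ is a continuous map $\mathcal N\to C\times\mathcal N^2$, then $\{(y,w):w\in B_{c(y)}\}$ is analytic and coanalytic, hence Borel. Since $e$ is $\Delta$-measurable, the preimage of $P_1$ under this map belongs to $\Delta$.

Play the game from Lemma 11 with these $P_0,P_1$, and with $A$ or its complement in place of $D$. A win for I would give $A\in\Delta$, so II wins both games. Thus each of $\Gamma,\check\Gamma$ contains a set whose intersection with $C\times\mathcal N^2$ is $P_1$. If both were closed under finite intersections, we would have $P_1\in\Delta$. Consequently neither $\Gamma$ nor $\check\Gamma$ is one of the $\Gamma_\xi$.

Now suppose $\Gamma=\mathcal M^0(\mathcal N,u)$. Each occurrence of a subterm $v$ is evaluated at some shift $\xi$, and $\mathcal M^\xi(\mathcal N,v)\subseteq\Gamma$. If $v$ contains both constants, this level includes $\Gamma_\xi$ or $\check\Gamma_\xi$; to see this, consider a minimal subterm of $v$ containing both. That pointclass is a proper subclass of $\Gamma$, so it lies in $\Delta$.

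Thus all witnessing sets used at subterms containing both constants come from $\Delta$. The other subterms describe constant functions. Hence $\Gamma\subseteq\Delta$, a contradiction. ∎

### 8.3. ZFC does not suffice for Theorem B

Suppose a non-Borel set $E$ is equivalent to some $\Omega_t$. Then $t$ contains a nonconstant atom. The level of that atom contains all Borel sets and is included in the level of $t$.

So some Borel set $B$ that is not $F_\sigma$ reduces to $E$ by a continuous map $g$. Since $B=g^{-1}(g(B))$, the analytic set $g(B)\subseteq E$ is uncountable. Hence $E$ contains a perfect set. The conclusion of Theorem B therefore fails for Bernstein sets, and under $V=L$ it fails for a coanalytic set.

### 8.4. A hypothesis on the fibres is necessary

For any $A\subseteq\mathbb R$, let
$$X=(A\times\mathbb Q)\cup\big((\mathbb R\setminus A)\times(\sqrt2+\mathbb Q)\big).$$
The projection $X\to\mathbb R$ is a continuous open surjection, and the preimage of $A$ is $F_\sigma$ in $X$. The arXiv version of [14] states the preservation theorem without a hypothesis on the fibres, but its proof uses that they are Baire.

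Two questions remain open here: whether the Ramsey assumption can be dropped from (H2), and whether Theorem D holds for every countable bqo under (H2).
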